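\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\E}{{\bf E}}
\newcommand{\Prob}{{\bf P}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cB}{{\cal B}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\gam}{\gamma}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ome}{\omega}
\newcommand{\tr}{{\rm tr}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Proof}{\noindent\underline{Proof}{\hskip 0.1in}}
\newcommand{\Note}{\medskip\noindent{\bf Note}{\hskip 0.1in}}
\title{SHARP EXCHANGE ASYMPTOTICS FOR\\ QUANTUM HARD SPHERES AT ALL DENSITIES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the effect of quantum statistics on the pressure of a hard-sphere gas at high temperature, in the thermodynamic limit and at every activity. The difference between the Bose and Fermi pressures obeys the exponential law which Lieb proved for the second virial coefficient. Both pressures exceed the Boltzmann pressure by a much larger amount, caused by the exchange of three particles. The surrounding gas enters these formulae through explicit classical cavity probabilities. We also prove Jancovici's second order expansion of the equation of state, in a form which remains valid at phase transitions. No cluster expansion is used.
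\par
keywords: hard spheres, quantum statistics, exchange, Brownian loops, semiclassical expansion, thermodynamic limit.
\end{abstract}

\section{Introduction}

Let $p^{1}$, $p^{-1}$ and $p^{0}$ be the pressures, in units of the temperature, of a gas of hard spheres of diameter $a$ in $\R^d$, $d\geq2$, with Bose, Fermi and Boltzmann statistics respectively. We study them as the thermal wavelength $\lam$ tends to zero, the activity $z$ being fixed and the infinite volume limit being taken first. Two questions arise. How large is the effect of the statistics, and how do the pressures differ from that of classical hard spheres?

Both questions have long been answered for the second virial coefficient, which involves only two particles. Larsen, Kilpatrick, Lieb and Jordan \cite{LKLJ} showed that its exchange part is exponentially small, and Lieb \cite{L} found the exact exponent in 1967. Hill refined this in \cite{H1}, and treated exchange in the third virial coefficient in \cite{H2}. We prove that for every $z>0$ the full pressures satisfy
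\begin{align}
p^{1}-p^{-1}&=\exp\left\{-\frac{\pi^3}{2}\frac{a^2}{\lam^2}+O\big((a/\lam)^{2/3}\big)\right\},\label{i1}\\
p^{\pm1}-p^{0}&=\exp\left\{-\frac{4\pi^3}{9}\frac{a^2}{\lam^2}+O\big((a/\lam)^{2/3}\big)\right\}.\label{i2}
\end{align}
The first formula is Lieb's law for the whole equation of state. The second shows that the leading effect of the statistics is the same for bosons and fermions. Section 4 contains more precise versions, with relative error $o(1)$.

The second question goes back to Uhlenbeck and Beth \cite{UB}. Hemmer \cite{He} and Jancovici \cite{J1} found that to first order the gas behaves as a classical gas of diameter $a+\lam/\sqrt8$. Jancovici \cite{J2} computed the next term from the classical pair and triplet correlations. These calculations are formal, and do not control the remainder uniformly in the volume. We prove the expansion in Section 5. When several classical phases coexist, the second order coefficient is a maximum over those phases. In Section 6 we pass to the free energy, at any density below close packing.

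We use Ginibre's representation of the gas by Brownian loops \cite{G1,G2}. The classical limit of quantum gases has recently been studied in this representation in \cite{FKSS,GSS}. In a fixed volume one may dominate the Fermi sum by the Bose sum, as in \cite{GSS}, but this loses a factor exponential in the volume. The usual remedy is a cluster expansion, which requires small activity. We know of no earlier proof of (\ref{i1}), (\ref{i2}) or the second order expansion for the infinite system.

Our main tool is Lemma \ref{ruelle}, which bounds ratios of partition functions for a gas of loops with weights of either sign, at any activity. A moving hard core excludes almost the same short loops as the fixed region which it sweeps out. Such bounds therefore imply that the gas is locally almost positive, and this in turn implies better bounds. A continuity argument closes the circle. How small $\lam$ must be depends on $z$, and we claim no uniformity at close packing.

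\section{Definitions}

Let $\Lambda$ be an open cube of side $L$. Let $H_N:=-(\lam^2/4\pi)\Delta$, subject to Dirichlet boundary conditions on
\[
\{x\in\Lambda^N:|x_i-x_j|>a\mbox{ for }i\neq j\}.
\]
If $\sigma$ is a permutation, let $c(\sigma)$ be its number of cycles and let $T_\sigma$ permute the variables. Put
\[
\Xi^\theta(\Lambda):=\sum_{N\geq0}\frac{(z\lam^d)^N}{N!}\sum_{\sigma\in S_N}\theta^{N-c(\sigma)}\,\tr[T_\sigma\rme^{-H_N}].
\]
The values $\theta=1/q$ and $\theta=-1/q$ give bosons and fermions with $q$ spin states and fugacity $z\lam^d/q$, while $\theta=0$ gives Boltzmann statistics. We consider only these values. The limit
\[
p^\theta(z,a,\lam):=\lim_{L\to\infty}L^{-d}\log\Xi^\theta(\Lambda)
\]
exists and is convex in $\log z$, \cite{F,R}. Since
\begin{equation}\label{scale}
p^\theta(z,a,\lam)=b^{-d}p^\theta(zb^d,a/b,\lam/b),
\end{equation}
we may take $a=1$, and do so except in Section 5. Constants $C$, and the meaning of `small $\lam$', depend only on $d$ and an upper bound for $z$, unless otherwise indicated.

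A $k$-loop is a continuous map $\gam:\R/k\Z\to\R^d$, and $\gam(0)$ is its base point. We also write $\gam$ for its range. It is self-avoiding if $|\gam(t+j)-\gam(t)|>1$ for all $t$ and all integers $0<j<k$. Two loops are compatible if $|\gam(t)-\gam'(t')|>1$ whenever $t-t'\in\Z$. Let $\Prob_k$ be the law of the Brownian bridge from $0$ to $0$ of duration $k$, with variance parameter $\lam^2/2\pi$. Let $\nu_k$ be the image of
\[
z^k\lam^{d(k-1)}k^{-1-d/2}\,\rmd x\,\Prob_k(\rmd\gam)
\]
under $(x,\gam)\mapsto x+\gam$, restricted to self-avoiding loops. Its mass per unit volume is
\[
w_k:=z^k\lam^{d(k-1)}k^{-1-d/2}\,\Prob_k(\gam\mbox{ is self-avoiding}).
\]

Given real numbers $c_k$ with $c_1=1$ and $|c_k|\leq1$, put $\nu:=\sum c_k\nu_k$ and $\bar\nu:=\sum\nu_k$. If $V\subseteq\Lambda$ is open and $\Gamma$ is any finite family of loops, define
\[
Z(V;\Gamma):=\sum_{n\geq0}\frac1{n!}\int\nu(\rmd\gam_1)\cdots\nu(\rmd\gam_n),
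\]
where the loops $\gam_i$ lie in $V$ and are compatible with each other and with every member of $\Gamma$. Put $Z(V):=Z(V;\emptyset)$. The Feynman--Kac formula gives $\Xi^\theta(\Lambda)=Z(\Lambda)$ when $c_k=\theta^{k-1}$, \cite{G1,G2}. If $Q$ is closed, then separating the loops which meet $Q$ yields
\begin{equation}\label{split}
Z(V;\Gamma)=\sum_{n\geq0}\frac1{n!}\int Z(V\setminus Q;\Gamma\cup\Gamma')\,\nu^{\otimes n}(\rmd\Gamma').
\end{equation}
Here the $n$ members of $\Gamma'$ lie in $V$, meet $Q$, and are compatible with each other and with $\Gamma$.

Let $P(z)$ be the pressure of classical hard spheres of diameter $1$. For a locally finite set $X\subset\R^d$ let $\chi_x(X)$ equal $1$ if $\dist(x,X)>1$ and $0$ otherwise. A measurable function of $X$ is local if it depends only on $X\cap B$ for some ball $B$. Let $\cG(z)$ be the set of translation invariant probability measures $\mu$ such that
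\begin{equation}\label{gnz}
\mu\Big(\sum_{x\in X}F(x,X\setminus\{x\})\Big)=z\int\mu\big(F(x,X)\chi_x\big)\,\rmd x
\end{equation}
whenever $F$ is bounded and localised in some ball $B$. By this we mean that $F$ vanishes for $x\notin B$ and depends only on $x$ and $X\cap B$. By \cite{NZ} these are the translation invariant Gibbs states: given the points outside a bounded set $A$, those inside form a Poisson process of intensity $z$ conditioned to respect the hard cores. In particular
\begin{equation}\label{void}
\mu(X\cap A=\emptyset)\geq\rme^{-z|A|}.
\end{equation}
We need a standard compactness argument in a form which allows signs.

\begin{lemma}\label{compact}
Let $\mu_j$ be signed measures of total mass $1$. Suppose that for each ball $B$ and all large $j$ the law of $X\cap B$ has a density with respect to $\sum_n\rmd x_1\cdots\rmd x_n/n!$ of modulus at most $C_B^{n+1}$, and that the mass of its negative part tends to $0$. Suppose that translation invariance and (\ref{gnz}) hold up to errors which tend to $0$ for each bounded local test function. Then a subsequence converges on all bounded local functions to some $\mu\in\cG(z)$.
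\end{lemma}

\Proof A diagonal subsequence of the densities converges weak-$*$ in $L^\infty(B^n)$ for all $n$ and an exhausting sequence of balls $B$. The bound $C_B^{n+1}$ allows us to sum over $n$, even against local functions growing linearly in $n$. The limits are consistent probability densities, so they define a measure $\mu$, and both identities pass to the limit.

\medskip
Applying this to finite volume states shows that $\cG(z)$ is not empty. Applying it within $\cG(z)$ shows that the expectation of a bounded local function attains its maximum there.

\section{The signed loop gas}

Let $\ell(\gam)$ be the least number of closed unit balls which cover $\gam$, and put
\[
S_\gam:=\{x:\dist(x,\gam)\leq1\}.
\]
Thus $S_\gam$ is covered by $\ell(\gam)$ balls of radius $2$. For a family $\Gamma$, let $\ell(\Gamma)$ be the sum of the $\ell(\gam)$ and $S_\Gamma$ the union of the $S_\gam$. Let $\cB_\gam$ consist of all loops which meet $S_\gam$, except the $1$-loops which are both based in $S_\gam$ and incompatible with $\gam$. Kneser \cite{K} proved that the volume of the $r$-neighbourhood of a compact set, divided by $r^d$, is non-increasing in $r$. Hence
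\begin{equation}\label{kneser}
\big|\{x:|\dist(x,\gam)-1|\leq r\}\big|\leq Cr(1+r)^d\,\ell(\gam).
\end{equation}

\begin{lemma}\label{moments}
If $K\geq1$ and $\lam\leq1$ then $\E_kK^{\ell}\leq C_K^k$. If $\lam$ is small and $B$ is a ball of radius $R$, then
\begin{equation}\label{hit}
\int_{\gam\cap B\neq\emptyset}9^{\ell}\,\rmd\nu_1\leq C_R,\qquad
\sum_{k\geq2}\int_{\gam\cap B\neq\emptyset}9^{\ell}\,\rmd\nu_k\leq C_R\lam.
\end{equation}
Moreover there is a constant $C_0$ such that for every loop $\gam$
\begin{equation}\label{layer}
\int_{\cB_\gam}3^{\ell}\,\rmd\bar\nu\leq C_0\lam\,\ell(\gam).
\end{equation}
\end{lemma}

\Proof Consider a Brownian motion with variance parameter at most $1$, and let $n$ count its successive displacements of length $1$ before time $k/2$. Its range is covered by $n+1$ unit balls. If $\tau$ is the exit time of standard Brownian motion from the unit ball, then for every $u>0$
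\[
\Prob(n\geq j)\leq\rme^{uk}(\E\rme^{-u\tau})^j.
\]
Choosing $u$ so that $\E\rme^{-u\tau}\leq1/(2K^2)$ gives $\E K^{2(n+1)}\leq C_K^k$. Each half of the bridge, the second being reversed in time, has density at most $2^{d/2}$ with respect to Brownian motion. The first claim follows by the Schwarz inequality.

The translates of a given loop which meet $B$ have base points in a set of volume at most $C_R\ell$. The $k$-th integral in (\ref{hit}) is therefore at most $C_RC^k\lam^{d(k-1)}$, and (\ref{hit}) follows.

By (\ref{hit}), loops with $k\geq2$ contribute at most $C\lam\ell(\gam)$ to (\ref{layer}). Let $\gam'$ be a $1$-loop with base point $x$ and radius $r:=\max_t|\gam'(t)-x|$. If $\dist(x,\gam)>1+r$ then $\gam'$ misses $S_\gam$. If $\dist(x,\gam)\leq1-r$ then it is based in $S_\gam$ and incompatible with $\gam$. So $\gam'\in\cB_\gam$ forces $x$ into the set in (\ref{kneser}). Since $\E_1[r(1+r)^d3^\ell]\leq C\lam$ by the Schwarz inequality, we obtain (\ref{layer}).

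\begin{lemma}\label{ruelle}
If $\lam$ is small, then for all coefficients $c_k$, all cubes $\Lambda$, all open $V\subseteq\Lambda$ and all finite families $\Gamma$
\begin{equation}\label{H}
Z(V)>0,\qquad|Z(V;\Gamma)|\leq3^{\ell(\Gamma)}Z(V).
\end{equation}
If $Q$ is a closed subset of a ball of radius $R$, then $Z(V\setminus Q)\leq C_RZ(V)$. When $\Gamma=\emptyset$, the signed measure on families $\Gamma'$ in (\ref{split}) has a negative part of mass at most $C_R\lam Z(V\setminus Q)$.
\end{lemma}

\Proof Replace $\nu$ by $t\nu$, where $0\leq t\leq1$. Then (\ref{H}) is trivial for $t=0$. We suppose that it holds for some $t$, for all $V$ and $\Gamma$, and improve it.

First apply (\ref{split}) with $Q=S_\Gamma$. Loops in $V\setminus S_\Gamma$ are automatically compatible with $\Gamma$, so the integrand equals $Z(V\setminus S_\Gamma;\Gamma')$. Every member of $\Gamma'$ lies in $\cB_\gam$ for some $\gam\in\Gamma$. Hence (\ref{H}) and (\ref{layer}) give
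\begin{equation}\label{sweep}
|Z(V;\Gamma)-Z(V\setminus S_\Gamma)|\leq\big(\rme^{C_0\lam\ell(\Gamma)}-1\big)Z(V\setminus S_\Gamma).
\end{equation}
In particular $Z(V;\Gamma)\geq0$ whenever $\ell(\Gamma)\leq\ell_0:=(\log2)/(C_0\lam)$.

Next apply (\ref{split}) with $\Gamma=\emptyset$ and $Q$ as in the statement. A family $\Gamma'$ of $1$-loops with $\ell(\Gamma')\leq\ell_0$ makes a non-negative contribution, by what we have just proved. By (\ref{H}) and (\ref{hit}), the families containing a loop with $k\geq2$ contribute at most $C_R\lam Z(V\setminus Q)$ in total variation. If $\ell(\Gamma')>\ell_0$ then $3^{\ell(\Gamma')}\leq3^{-\ell_0}9^{\ell(\Gamma')}$, so these families contribute at most
\[
3^{-\ell_0}\rme^{C_R}Z(V\setminus Q)\leq C_R'\lam Z(V\setminus Q).
\]
This proves the claim about the negative part. The term $n=0$ equals $Z(V\setminus Q)$, so for $R=2$ and small $\lam$
\begin{equation}\label{two}
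Z(V\setminus Q)\leq2Z(V).
\end{equation}

Iterating (\ref{two}) gives $Z(V\setminus Q)\leq C_RZ(V)$ for every $R$. It gives $Z(V)\geq2^{-M}$ if $M$ balls of radius $2$ cover $\Lambda$. It also gives $Z(V\setminus S_\Gamma)\leq2^{\ell(\Gamma)}Z(V)$. If $\rme^{C_0\lam}\leq5/4$, we deduce from (\ref{sweep}) that
\begin{equation}\label{better}
|Z(V;\Gamma)|\leq(5/2)^{\ell(\Gamma)}Z(V).
\end{equation}

Finally let $m<\infty$ be the $\bar\nu$-measure of the loops in $\Lambda$. Then $|\partial_tZ(V;\Gamma)|\leq m\rme^m$ for all $t$, $V$ and $\Gamma$. Increasing $t$ by at most $2^{-M}/(10m\rme^m)$ therefore changes each of $Z(V)$ and $Z(V;\Gamma)$ by at most a tenth of the old value of $Z(V)$. Since
\[
(5/2)^{\ell}+1/10\leq(9/10)\,3^{\ell}\qquad(\ell\geq1),
\]
the bound (\ref{better}) shows that (\ref{H}) still holds. We reach $t=1$ in finitely many steps. Only the number of steps depends on $\Lambda$.

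\medskip
Dividing the terms of the series for $Z(\Lambda)$ by their sum defines a signed measure of mass $1$ on families of loops. Let $X$ be the set of base points of the $1$-loops in the family, and let $\mu_{c,\Lambda}$ be its signed law.

\begin{lemma}\label{local}
Let $\lam$ be small and let $B$ be a closed ball of radius $R$. The law of $X\cap B$ under $\mu_{c,\Lambda}$ has densities of modulus at most $C_R^{n+1}$, and its negative part has mass at most $C_R\lam$. If $S_\gam\subseteq B$ then
\begin{equation}\label{ratio}
\left|\frac{Z(\Lambda;\{\gam\})}{Z(\Lambda)}-\mu_{c,\Lambda}(X\cap S_\gam=\emptyset)\right|\leq C_R\lam.
\end{equation}
If $\dist(B,\R^d\setminus\Lambda)>1$, then $\mu_{c,\Lambda}$ satisfies (\ref{gnz}) with error at most $C_R\lam$ for all $F$ localised in $B$ with $|F|\leq1$.
\end{lemma}

\Proof The law of the subfamily of loops which meet $B$ is given by (\ref{split}) with $Q=B$, divided by $Z(\Lambda)$. By Lemma \ref{ruelle} its negative part has mass at most $C_R\lam$, and its variation is dominated by
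\[
C_R\sum_{n\geq0}\frac1{n!}\big(3^{\ell}\,1_{\gam\cap B\neq\emptyset}\,\bar\nu\big)^{\otimes n}.
\]
The first claim now follows from Lemma \ref{moments}. By (\ref{layer}), the event that the subfamily has a member in $\cB_\gam$ has variation at most $C_R\lam$. Outside this event the whole family is compatible with $\gam$ if and only if $X\cap S_\gam=\emptyset$. This proves (\ref{ratio}).

By the definition of the measure, the left side of (\ref{gnz}) equals
\[
\int_{\gam\subset\Lambda}\big\langle F(\gam(0),X)\,1(\mbox{the family is compatible with }\gam)\big\rangle\,\nu_1(\rmd\gam),
\]
the brackets denoting the signed expectation. Let $\gam$ be based in $B$ and have radius $r$. If $r\leq1$, then $\gam\subset\Lambda$ and $S_\gam$ differs from the unit ball about $\gam(0)$ by a set of volume at most $Cr$. The preceding argument in a larger ball allows us to replace the indicator by $\chi_{\gam(0)}$, with error $C_R(\lam+r)$. If $r>1$ the bracket is at most $C_R3^{\ell(\gam)}$ in modulus, by (\ref{split}) and Lemma \ref{ruelle}. The total error is at most $C_R(\lam+\E_1[r3^\ell])\leq C_R'\lam$.

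\section{The main theorems}

For $k\geq2$ put
\[
r_k:=\frac1{2\sin(\pi/k)},\qquad\alpha_k:=\frac{\pi^3}{k\sin^2(\pi/k)}.
\]
Thus $\alpha_2=\alpha_4=\pi^3/2$, $\alpha_3=4\pi^3/9$, and $\pi k\leq\alpha_k\leq\pi^3k/4$. We call a $k$-loop circular if it starts at $0$ and goes once round a circle of radius $r_k$ at constant speed. The case $k=2$ of (\ref{wk}) below is Lieb's theorem \cite{L}; for $k=3$ see \cite{H2}. We give a short proof which covers all the cases we need.

\begin{lemma}\label{loops}
If $k\geq2$ and $\lam\leq1/2$ then
\begin{equation}\label{sa}
\Prob_k(\gam\mbox{ is self-avoiding})\leq\lam^{-Ck}\rme^{-\alpha_k/\lam^2}.
\end{equation}
For $k=2,3,4$ we have, locally uniformly in $z>0$,
\begin{equation}\label{wk}
w_k=\exp\{-\alpha_k\lam^{-2}+O(\lam^{-2/3})\}.
\end{equation}
For these $k$ and each $\eta>0$ there is $\alpha'>\alpha_k$ such that the self-avoiding loops at uniform distance at least $\eta$ from all circular loops have $\Prob_k$-probability $O(\rme^{-\alpha'/\lam^2})$.
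\end{lemma}

\Proof Put
\[
A(\gam):=\int_0^k|\gam(t+1)-\gam(t)|^2\,\rmd t,\qquad e_n:=\left(\frac{\sin(\pi n/k)}{\pi n/k}\right)^2.
\]
Then $e_n<e_1$ for $n\geq2$, $\sum_{n\geq1}e_n=(k-1)/2$ and $\alpha_k=\pi k/e_1$. Self-avoidance implies $A\geq k$. The Fourier expansion of the bridge gives $A=(\lam^2/2\pi)\sum_{n\geq1}e_nY_n$, where the $Y_n$ are independent chi-square variables with $2d$ degrees of freedom. By the exponential Chebyshev inequality
\[
\Prob_k(A\geq k)\leq\rme^{-(1-\lam^2)\alpha_k/\lam^2}\prod_{n\geq1}\big(1-(1-\lam^2)e_n/e_1\big)^{-d}.
\]
Convexity gives $1-(1-\lam^2)x\geq\lam^{2x}$ for $0\leq x\leq1$. The product is therefore at most $\lam^{-dk/e_1}$, which proves (\ref{sa}).

For the lower bound in (\ref{wk}), let $\gam_0$ be a circular loop dilated by $1+3\eta$, where $\eta:=\lam^{4/3}$. Every loop within uniform distance $\eta$ of $\gam_0$ is self-avoiding, and $\pi\int|\dot\gam_0|^2=(1+3\eta)^2\alpha_k$. By the Cameron--Martin formula and symmetry, these loops have probability at least
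\[
\rme^{-(1+3\eta)^2\alpha_k/\lam^2}\,\Prob_k(\max|\gam|\leq\eta)\geq\exp\{-\alpha_k\lam^{-2}-C\eta\lam^{-2}-C\lam^2\eta^{-2}\}.
\]
Here we have used the usual small ball bound for the bridge. This proves (\ref{wk}).

Parseval's formula gives $A(\gam)\leq e_1\int|\dot\gam|^2$. Hence $\pi\int|\dot\gam|^2\geq\alpha_k$ on the closed set where $|\gam(t+1)-\gam(t)|\geq1$ for all $t$. Equality forces $\gam$ to contain only the constant term and first harmonic, and also forces $|\gam(t+1)-\gam(t)|\equiv1$. Thus it holds only for circular loops. Schilder's theorem \cite{DZ}, transferred to the bridge by the contraction principle, states that for every closed set $F$
\[
\limsup_{\lam\to0}\lam^2\log\Prob_k(F)\leq-\min_{\gam\in F}\,\pi\int_0^k|\dot\gam|^2,
\]
the minimum being attained when finite. The last claim follows.

\medskip
Fix a circular $k$-loop $\gam_k$ and, using normalised Haar measure, put
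\[
v_k(X):=\int_{O(d)}1(X\cap gS_{\gam_k}=\emptyset)\,\rmd g.
\]
Then $\mu(v_k)$ is the probability that the classical gas leaves room for a randomly oriented ring of $k$ touching spheres to rotate. By (\ref{void}) it lies between $\rme^{-Cz}$ and $1$ for $k\leq4$ and $\mu\in\cG(z)$.

\begin{theorem}\label{main}
Let $\theta\neq0$, and consider a sequence of parameters along which $\lam\to0$ and the activity tends to $z>0$. There exist $\mu,\mu'\in\cG(z)$ and a subsequence along which
\begin{align}
p^\theta-p^0&=(1+o(1))\,\theta^2\mu(v_3)w_3,\label{m1}\\
p^\theta-p^{-\theta}&=(1+o(1))\big(2\theta\mu'(v_2)w_2+2\theta^3\mu'(v_4)w_4\big).\label{m2}
\end{align}
If $\cG(z)$ has only one element, there is no need to pass to a subsequence.
\end{theorem}

\Proof Put $c_k:=\theta^{k-1}$, and for $k\geq2$ put $c_k':=0$ in the case of (\ref{m1}) and $c_k':=(-\theta)^{k-1}$ in the case of (\ref{m2}). Let $Z_s$ be defined by the coefficients $c(s):=(1-s)c'+sc$, with $c_1'=1$. By Lemma \ref{ruelle} we have $Z_s(\Lambda)>0$ and
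\begin{equation}\label{interp}
\log\frac{Z_1(\Lambda)}{Z_0(\Lambda)}=\sum_{k\geq2}(c_k-c_k')\int_0^1\rmd s\int_{\gam\subset\Lambda}\frac{Z_s(\Lambda;\{\gam\})}{Z_s(\Lambda)}\,\nu_k(\rmd\gam),
\end{equation}
the integrand having modulus at most $3^{\ell(\gam)}$.

For the $j$-th term of the sequence choose $L\geq j$ so large that the two finite volume pressures are within $w_2/j$ of their limits. Let $\mu_j$ be the law of $X-x$ under $\mu_{c(s),\Lambda}$, averaged over $s\in[0,1]$ and $x\in\Lambda$. By Lemma \ref{local} these measures satisfy the hypotheses of Lemma \ref{compact}, the boundary of $\Lambda$ causing errors $O(1/L)$. We may thus assume that $\mu_j\to\mu\in\cG(z)$.

Divide (\ref{interp}) by $L^d$. By H\"older's inequality, Lemma \ref{moments} and (\ref{sa}), the terms with $k\geq5$ contribute at most
\[
\sum_{k\geq5}C^k\big(\lam^{-Ck}\rme^{-\pi k/\lam^2}\big)^{0.99}\leq\lam^{-C'}\rme^{-4.95\pi/\lam^2}.
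\]
This is $o(w_2)$, because $\pi^2<9.9$.

Now let $k\leq4$ and fix $0<\eta<1$. Loops for which $\gam-\gam(0)$ is at distance at least $\eta$ from all circular loops contribute $o(w_k)$. This follows from the last part of Lemma \ref{loops} by H\"older's inequality, with an exponent close enough to $1$. To the other loops we apply (\ref{ratio}). Integrating over $s$ and the base point, we see that a shape $\gam$ with $\gam(0)=0$ is weighted by
\[
\mu_j(X\cap S_\gam=\emptyset)+O(\lam+1/L).
\]
Since $\Prob_k$ is invariant under $O(d)$, we may average this over the rotated copies of $\gam$. By (\ref{kneser}), $S_\gam$ differs from some $gS_{\gam_k}$ by a set of volume at most $C\eta$. The average is therefore $\mu_j(v_k)+O(\eta+\lam+1/L)$. Letting $j\to\infty$ and then $\eta\to0$, we conclude that the difference of the pressures equals
\[
\sum_{k=2}^4(c_k-c_k')\big(\mu(v_k)+o(1)\big)w_k+o(w_2).
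\]
In the first case we obtain (\ref{m1}), because $w_2+w_4=o(w_3)$ by (\ref{wk}). In the second the term $k=3$ vanishes, and we obtain (\ref{m2}).

\begin{theorem}\label{lieb}
Let $\theta=1/q$. As $\lam\to0$ we have
\begin{align*}
p^\theta-p^{-\theta}&=\exp\left\{-\frac{\pi^3}{2\lam^2}+O(\lam^{-2/3})\right\},\\
p^{\pm\theta}-p^0&=\exp\left\{-\frac{4\pi^3}{9\lam^2}+O(\lam^{-2/3})\right\},
\end{align*}
uniformly for $z$ in compact subsets of $(0,\infty)$.
\end{theorem}

\Proof By Theorem \ref{main} and (\ref{void}), all limit points of $(p^\theta-p^{-\theta})/(w_2+w_4)$ and of $(p^{\pm\theta}-p^0)/w_3$ lie in a fixed compact subset of $(0,\infty)$. Now apply (\ref{wk}).

\Note Formulae (\ref{i1}) and (\ref{i2}) follow by (\ref{scale}). At equal activity the Fermi pressure is thus greater than the Boltzmann pressure for small $\lam$. The opposite inequality holds for the ideal gas, and is also what the second virial coefficient alone would predict.

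\section{The effective diameter}

In this section the unit of length is chosen so that
\[
a+\lam/\sqrt8=1.
\]
We put $\eps:=\lam/\sqrt\pi$ and $m:=\sqrt{\pi/8}$, so that $a=1-m\eps$. The maximum $M$ of a standard real Brownian bridge satisfies $\Prob(M>u)=\rme^{-2u^2}$, whence $\E M=m$ and $\E M^2=1/2$. Let $\psi(r)$ be the covariance of the maxima of two standard bridges with correlation $r$. In particular $\psi(1)=1/2-\pi/8$. We compute $\psi$ from the relation between heat traces of polygons and the convex hull of the planar bridge, for which see \cite{Go}.

\begin{lemma}\label{cov}
If $0<\phi<\pi$ then
\[
\psi(-\cos\phi)=\frac{(\pi^2-\phi^2)\sin\phi}{12\phi}-\frac{\cos\phi}2-\frac\pi8.
\]
\end{lemma}

\Proof Let $D$ be a convex polygon with side lengths $l_i$ and angles $\phi_i$. By \cite{BS} the constant term in the expansion of its Dirichlet heat trace as $t\to0$ is $\sum(\pi^2-\phi_i^2)/(24\pi\phi_i)$. The trace is $(4\pi t)^{-1}$ times the expected area of $\{x:x+\sqrt{2t}\,\ome\subset D\}$, where $\ome$ is a standard planar bridge. Let $M_i$ be the maximum of $\ome$ in the direction of the $i$-th outer normal. Outside an event of probability $O(\rme^{-c/t})$ this area equals
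\[
|D|-\sqrt{2t}\sum_il_iM_i+2t\sum_i\frac{M_iM_{i+1}+\frac12(M_i^2+M_{i+1}^2)\cos\phi_i}{\sin\phi_i}.
\]
Therefore the continuous function
\[
f(\pi-\phi):=\frac{\psi(-\cos\phi)+\pi/8+\frac12\cos\phi}{\sin\phi}-\frac{\pi^2-\phi^2}{12\phi}
\]
sums to zero over the exterior angles of $D$. These can be any numbers in $(0,\pi)$ with sum $2\pi$. Splitting one of them shows that $f$ is additive. It is thus linear, and so zero.

\medskip
A marked point is a pair $\xi=(x,\ome)$, representing the $1$-loop $x+\eps\ome/\sqrt2$. The mark $\ome$ is a standard bridge in $\R^d$, replaced by $0$ if $\max|\ome|>\log(1/\eps)$. The replacement occurs with probability $O(\eps^N)$ for every $N$. We write $\E$ for expectation over independent marks, and $\rmd\xi$ for Lebesgue measure times the law of the mark. The letters $n,n'$ denote unit vectors, and $\rmd n$ is surface measure.

Put $\beta:=(\ome-\ome')/\sqrt2$ and let $\beta^\perp$ be its component orthogonal to $n$. For small $\eps$ and $r\geq0$, the loops $(x,\ome)$ and $(x+rn,\ome')$ come within distance $a$ at some time if and only if $r\leq1+h$, where
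\[
1+h(n,\ome,\ome'):=\max_t\left\{\eps n\cdot\beta(t)+\big(a^2-\eps^2|\beta^\perp(t)|^2\big)^{1/2}\right\}.
\]
We have $h(n,\ome,\ome')=h(-n,\ome',\ome)$ and $|h|\leq\delta:=3\eps\log(1/\eps)$.

\begin{lemma}\label{hmom}
Uniformly in $n$ and $n'$ we have
\begin{gather*}
\E h=-\frac{d-1}{12}\eps^2+o(\eps^2),\qquad\E h^2=\psi(1)\eps^2+o(\eps^2),\\
\E[h(n,\ome,\ome')h(n',\ome,\ome'')]=\psi(n\cdot n'/2)\eps^2+o(\eps^2).
\end{gather*}
\end{lemma}

\Proof The event that a mark is replaced contributes $O(\eps^N)$. For the original bridges let $M$ be the maximum of $n\cdot\beta$. It is attained at an almost surely unique time $T$, which is uniformly distributed \cite{V} and independent of $\beta^\perp$. When no mark is replaced, the quantity $\eps^{-2}\{h-\eps(M-m)\}$ is bounded by $C\max|\beta|^2$. It converges almost surely to $-\frac12|\beta^\perp(T)|^2$. The first two formulae follow, since
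\[
\E|\beta^\perp(T)|^2=(d-1)\int_0^1t(1-t)\,\rmd t=(d-1)/6.
\]
For the third we note that $n\cdot(\ome-\ome')/\sqrt2$ and $n'\cdot(\ome-\ome'')/\sqrt2$ have correlation $n\cdot n'/2$.

\medskip
Define the bounded local functions
\begin{align*}
J_1&:=(d-1)\Big(\frac1{24}-\frac{\psi(1)}4\Big)z^2\int\chi_0\chi_n\,\rmd n-\frac{\psi(1)}4z^3\iint(n\cdot n')\chi_0\chi_n\chi_{n'}\,\rmd n\,\rmd n',\\
J_2&:=\frac12z^3\iint\psi(n\cdot n'/2)\chi_0\chi_n\chi_{n'}\,\rmd n\,\rmd n',
\end{align*}
the double integrals being over $n\cdot n'<1/2$. Put $J:=(J_1+J_2)/\pi$. By Lemma \ref{cov}
\begin{multline}\label{J}
J=(d-1)\Big(\frac1{32}-\frac1{12\pi}\Big)z^2\int\chi_0\chi_n\,\rmd n\\
+z^3\iint_{n\cdot n'<1/2}\left\{\frac{(\pi^2-\phi^2)\sin\phi}{24\pi\phi}-\frac{1+\cos\phi}{16}\right\}\chi_0\chi_n\chi_{n'}\,\rmd n\,\rmd n',
\end{multline}
where $\cos\phi=-n\cdot n'/2$. If $\mu\in\cG(z)$, then $z^2\mu(\chi_0\chi_n)$ and $z^3\mu(\chi_0\chi_n\chi_{n'})$ are the contact values of its pair and triplet correlation functions.

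We now interpolate between the classical and quantum Boltzmann factors. The use of a diameter which cancels the first variation is familiar from the perturbation theory of liquids \cite{BH,AWC}. We cancel the second variation as well, by a term which is switched off along the way. On the torus of side $L>10$ let $u_0(\xi,\xi')$ be the indicator of $|x'-x|\leq1$, and let $u_1(\xi,\xi')$ be the indicator of $|x'-x|\leq1+h(n,\ome,\ome')$, where $n$ is the direction of $x'-x$. Put $u_s:=(1-s)u_0+su_1$ and
\begin{align*}
W_s(X)&:=\eps^2\int\big\{(1-s)J_1+(1-s^2)J_2\big\}(X-x)\,\rmd x,\\
{\cal Z}_s&:=\sum_{N\geq0}\frac{z^N}{N!}\int\rme^{W_s}\prod_{i<j}\big(1-u_s(\xi_i,\xi_j)\big)\,\rmd\xi_1\cdots\rmd\xi_N.
\end{align*}
Let $\langle\cdot\rangle_s$ denote the corresponding probability measure on marked configurations $X$. The functions $\chi_x$ and $W_s$ ignore the marks.

\begin{lemma}\label{flat}
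We have $L^{-d}\,\rmd\log{\cal Z}_s/\rmd s=o(\eps^2)$, uniformly in $L$, in $s\in[0,1]$ and for bounded $z$.
\end{lemma}

\Proof Put $I(\xi):=\prod_{\eta\in X}(1-u_s(\xi,\eta))$. Adding a point to $X$ changes $W_s$ by $O(\eps^2)$. Hence
\begin{equation}\label{insert}
\Big\langle\sum_{\eta\in X}F(\eta,X\setminus\{\eta\})\Big\rangle_s=z\int\big\langle F(\eta,X)I(\eta)(1+O(\eps^2))\big\rangle_s\,\rmd\eta,
\end{equation}
and the $k$-point correlation functions are at most $(2z)^k$. Similarly
\begin{equation}\label{deriv}
L^{-d}\frac{\rmd}{\rmd s}\log{\cal Z}_s=D-\eps^2\langle J_1+2sJ_2\rangle_s+O(\eps^2\delta),
\end{equation}
where, with $\xi=(0,\ome)$ and $\xi'=((1+\tau)n,\ome')$,
\[
D:=-\frac{z^2}2\int\rmd n\;\E\int_0^{h(n,\ome,\ome')}(1+\tau)^{d-1}\langle I(\xi)I(\xi')\rangle_s\,\rmd\tau.
\]

We expand the bracket for $|\tau|\leq\delta$. For $\eta=(x,\ome'')$ put
\[
g(\eta):=u_s(\xi,\eta)-1_{|x|\leq1},\qquad g'(\eta):=u_s(\xi',\eta)-1_{|x-n|\leq1}.
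\]
These are supported within distance $2\delta$ of the unit spheres about $0$ and $n$. The union of the two shells has volume $O(\delta)$. Their intersection has volume $O(\delta^2)$, because the spheres meet transversally. If the number $N$ of points of $X$ in the union is at most $1$, then
\[
I(\xi)I(\xi')=\chi_0\chi_n-\sum_{\eta\in X}\big\{g1_{|x-n|>1}+g'1_{|x|>1}-gg'\big\}(\eta)\,(\chi_0\chi_n)(X\setminus\{\eta\}).
\]
In general the two sides differ by at most $CN(N-1)$, whose expectation is $O(\delta^2)$. We apply (\ref{insert}) and observe that $I(\eta)=\chi_x$ outside an event of probability $O(\delta)$. This gives
\[
\langle I(\xi)I(\xi')\rangle_s=y(n)-z\int\big\{g1_{|x-n|>1}+g'1_{|x|>1}\big\}\langle\chi_0\chi_n\chi_x\rangle_s\,\rmd\eta+O(\delta^2),
\]
where $y(n):=\langle\chi_0\chi_n\rangle_s$.

Now $g=s(u_1-u_0)(\xi,\cdot)$, while $g'$ is the sum of $s(u_1-u_0)(\xi',\cdot)$ and $1_{|x-(1+\tau)n|\leq1}-1_{|x-n|\leq1}$. We integrate these three terms in polar coordinates about $0$, $(1+\tau)n$ and $n$ respectively. In the last case the displaced sphere has radius $1+\tau n\cdot n'+O(\delta^2)$ in the direction $n'$. The function $x\mapsto\langle\chi_0\chi_n\chi_x\rangle_s$ is Lipschitz, by the bound on the density. The indicator multiplying each term is constant across the shell, except for a set of directions of measure $O(\delta)$. Put
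\[
t(n,n'):=1_{n\cdot n'<1/2}\langle\chi_0\chi_n\chi_{n'}\rangle_s,
\]
and let $\bar h(n',\ome)$ be the mean of $h(n',\ome,\ome'')$ over $\ome''$. Using translation invariance we obtain
\begin{multline*}
\langle I(\xi)I(\xi')\rangle_s=y(n)-z\int\Big\{s\bar h(n',\ome)t(n,n')\\
+\big(s\bar h(n',\ome')+\tau n\cdot n'\big)t(-n,n')\Big\}\rmd n'+O(\delta^2).
\end{multline*}

We substitute this in $D$ and integrate over $\tau$. In the terms containing $t(-n,n')$ we replace $n$ by $-n$ and interchange $\ome$ and $\ome'$. The result is
\begin{multline*}
D=-\frac{z^2}2\Big(\E h+\frac{d-1}2\E h^2\Big)\int y(n)\,\rmd n\\
+\frac{z^3}2\iint\Big\{2s\E[h(n,\ome,\ome')h(n',\ome,\ome'')]-\frac{n\cdot n'}2\E h^2\Big\}t(n,n')\,\rmd n\,\rmd n'+O(\delta^3).
\end{multline*}
By Lemma \ref{hmom} this equals $\eps^2\langle J_1+2sJ_2\rangle_s+o(\eps^2)$. The lemma follows from (\ref{deriv}).

\begin{theorem}\label{second}
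Let $a+\lam/\sqrt8=1$ and let $J$ be given by (\ref{J}). For every $z>0$ and each of the statistics,
\[
p^\theta(z,a,\lam)=P(z)+\lam^2\max_{\mu\in\cG(z)}\mu(J)+o(\lam^2)
\]
as $\lam\to0$. The estimate $p^\theta=P(z)+O(\lam^2)$ holds uniformly for $z$ in compact subsets of $(0,\infty)$.
\end{theorem}

\Proof By Theorem \ref{lieb} and (\ref{scale}) it is enough to treat $\theta=0$. In a gas with positive intensity measure and pair factors in $[0,1]$, adding mass $\kappa$ to the intensity multiplies the partition function by a number in $[1,\rme^\kappa]$. The gases defining $\Xi^0(\Lambda)$ and ${\cal Z}_1$ coincide if we keep only the marks with $\max|\ome|\leq\log(1/\eps)$ before replacement and the base points at distance more than $2$ from $\partial\Lambda$. Their pressures therefore differ by $O(1/L)+O(\eps^3)$. Lemma \ref{flat} yields
\begin{equation}\label{reduce}
p^0=L^{-d}\log{\cal Z}_0+o(\lam^2)+O(1/L).
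\end{equation}
Here ${\cal Z}_0$ is the partition function of classical spheres of diameter $1$ with the extra weight $\rme^{\lam^2G}$, where $G(X):=\int J(X-x)\,\rmd x$. Since $|G|\leq CL^d$, the uniform estimate follows.

Convexity in $\lam^2$ gives
\[
L^{-d}\log{\cal Z}_0\leq P_L(z)+\lam^2\langle J\rangle_0,
\]
where $P_L(z)\to P(z)$ is the unperturbed pressure on the torus. Given $\lam_j\to0$, choose $L_j$ so large that the finite size errors are $o(\lam_j^2)$. By (\ref{insert}) the periodic extensions of the measures $\langle\cdot\rangle_0$ satisfy the hypotheses of Lemma \ref{compact}. Every limit point of $\langle J\rangle_0$ thus equals $\mu(J)$ for some $\mu\in\cG(z)$, which proves the upper bound.

For the lower bound let $\mu\in\cG(z)$, and let $\Lambda'$ be a cube of side $L-2$. Given a configuration $Y$ in $\R^d\setminus\Lambda'$, let $Z^Y$ and $\mu^Y$ be the classical partition function and Gibbs measure in $\Lambda'$ with boundary condition $Y$. Regard $\Lambda'$ as a subset of the torus, and keep in ${\cal Z}_0$ only the configurations counted by $Z^Y$. Jensen's inequality gives
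\[
\log{\cal Z}_0\geq\log Z^Y+\lam^2\mu^Y(G).
\]
By the remark at the start of the proof, $\log Z^Y=L^dP_L(z)+O(L^{d-1})$ uniformly in $Y$. If $Y$ is distributed according to $\mu$, the mean of $\mu^Y(G)$ is $L^d\mu(J)+O(L^{d-1})$. We let $L\to\infty$ in (\ref{reduce}) to complete the proof.

\Note As a check, let $d=3$ and expand $\mu(J)$ in powers of $z$. The first term is $(\pi/4-2/3)z^2$, which corresponds to the second virial coefficient
\[
\frac{2\pi}3a^3\left\{1+\frac3{\sqrt8}\frac\lam a+\frac1\pi\frac{\lam^2}{a^2}+\cdots\right\}.
\]
The next term gives, by numerical quadrature, $1.708$ for the relative coefficient of $(\lam/a)^2$ in the third virial coefficient. Both agree with the known values; see \cite{H1,J2}.

\section{Free energy and related results}

We return to $a=1$. Let $\rho_{\rm cp}$ be the number density of close packing, and put
\[
f^\theta(\rho):=\sup_{z>0}\{\rho\log z-p^\theta(z,1,\lam)\},\qquad f(\rho):=\sup_{z>0}\{\rho\log z-P(z)\}.
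\]
By the equivalence of ensembles \cite{F,R}, these are the quantum and classical free energies per unit volume in units of the temperature, without the term $\rho\log(\lam^d/q)$.

\begin{theorem}
Let $0<\rho<\rho_{\rm cp}$ and $\theta=1/q$. As $\lam\to0$ we have
\begin{align*}
f^{-\theta}(\rho)-f^\theta(\rho)&=\exp\left\{-\frac{\pi^3}{2\lam^2}+O(\lam^{-2/3})\right\},\\
f^0(\rho)-f^{\pm\theta}(\rho)&=\exp\left\{-\frac{4\pi^3}{9\lam^2}+O(\lam^{-2/3})\right\}.
\end{align*}
If $\Pi(\rho):=\rho f'(\rho)-f(\rho)$ is the classical pressure at density $\rho$, then
\[
f^0(\rho)=f(\rho)+\frac{d\lam}{\sqrt8}\big(\Pi(\rho)-\rho\big)+O(\lam^2).
\]
\end{theorem}

\Proof The concave function $\rho t-P(\rme^t)$ tends to $-\infty$ as $t\to\pm\infty$. For $t\to+\infty$ this follows by confining the particles near the sites of a slightly dilated packing of density greater than $\rho$. By Theorem \ref{second} and (\ref{scale}),
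\[
p^\theta(z,1,\lam)=b^{-d}P(zb^d)+O(\lam^2),\qquad b:=1+\lam/\sqrt8,
\]
locally uniformly in $z$ and for all the statistics. Concavity now implies that, for small $\lam$, all the suprema are attained in one compact interval of values of $\log z$. The first two formulae therefore follow from Theorem \ref{lieb}. We also obtain
\begin{equation}\label{fb}
f^0(\rho)=b^{-d}f(\rho b^d)-\rho\log b^d+O(\lam^2).
\end{equation}

It remains to see that $f'$ exists and is locally Lipschitz. This is a consequence of Ginibre's bound on the compressibility \cite{G3}, and may be proved as follows. Choose $cL^d$ cubes in $\Lambda$ of fixed diameter less than $1$, at mutual distances greater than $1$. Given the points outside them, their occupation numbers are independent. Each has conditional variance bounded below if no outside point lies within distance $1$ of its cube, an event of probability at least $\rme^{-Cz}$. The variance of the particle number is therefore at least $c'L^d$, locally uniformly in $z$. Hence $P(\rme^t)$ is locally strongly convex, which gives the required regularity of $f$. Expanding (\ref{fb}) about $b=1$ completes the proof.

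\Note Suppose that the classical density jumps from $\rho_-$ to $\rho_+$ at an activity $z_c$, as is expected at the freezing point. Use the units of Section 5 and let $0<t\leq1$. By Theorem \ref{second} and convexity, the quantum density is at most $\rho_-+C\lam^2/t$ at activity $z_c\rme^{-t}$, and at least $\rho_+-C\lam^2/t$ at activity $z_c\rme^t$. Any fixed proportion less than one of the jump thus takes place in a window of width $O(\lam^2)$ about the transition point of the enlarged classical spheres.

\end{document}
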